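# Exact differentials in characteristic $p$: existence, degeneration and mass formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hippold proved that the moduli stack of exact differentials with prescribed zeros and poles in characteristic $p$ is smooth of an explicit dimension, provided it is nonempty. We determine exactly when it is nonempty, for every genus, every prime and every pattern of zeros and poles. We also describe its closure in the moduli of stable curves and count the points of every zero-dimensional stratum. In genus one the count extends the Eichler–Deuring mass formula.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $2g-2+n>0$, and let $\mathbf m=(m_1,\dots,m_n)\in\mathbb Z^n$ have sum $2g-2$. Write
$$Z_g(\mathbf m)\subset\mathcal M_{g,n}$$
for the closed substack of curves $(C,q_1,\dots,q_n)$ on which $\sum m_iq_i$ is the divisor of an exact form $df$. This is the stack $\mathcal M^{ex,\mathbf m}_{g,n}$ of [Hi].

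### 1.1. Previous results

The main theorem of Hippold [Hi] says that $Z_g(\mathbf m)$, **if nonempty**, is smooth of dimension
$$\delta=g-2+n+\sum_i\lfloor m_i/p\rfloor .$$
He notes the necessary condition that $p\nmid m_i+1$ for all $i$. We call such a type $\mathbf m$ *admissible*.

The following related results are known.

* For odd $p$, Wakabayashi [W] constructed smooth proper, possibly empty, moduli stacks of pre-Tango structures and computed their dimension. There the orders of $df$ are prescribed only modulo $p$.
* Hoshi [Ho] proved that for odd $p$ dividing $g-1$ there is a Tango curve of genus $g$, that is, a curve with $\operatorname{div}(df)$ divisible by $p$ for some $f$.
* Zapponi [Z] showed that, for $g\ge1$, the curve $C\setminus\{q\}$ is a finite étale cover of $\mathbb A^1$ if and only if $(C,q)\in Z_g(2g-2)$. He deduced that $p\nmid 2g-1$ is necessary, and gave examples.
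* The stack $Z_1(0)$ is the supersingular locus. By the Eichler–Deuring formula [KM, §12.4] its mass is $(p-1)/24$. Here the *mass* $|Z|$ of a finite stack is its number of points, each weighted by $1/|\mathrm{Aut}|$.

To my knowledge, no general criterion for nonemptiness was known.

### 1.2. New results

For admissible $\mathbf m$, let $r_i\in[0,p-2]$ be the residue of $m_i$ modulo $p$, and put
$$u_i=p-1-r_i\in[1,p-1].$$
For $I\subset[n]=\{1,\dots,n\}$ write $u(I)=\sum_{i\in I}u_i$ and $r(I)=\sum_{i\in I}r_i$. The definition of $\delta$ is equivalent to
$$\sum_i(u_i+1)=p(\delta+2-g)+2-2g. \tag{1}$$

**Theorem A (existence).**

1. *For $g\ge1$, the stack $Z_g(\mathbf m)$ is nonempty if and only if $\mathbf m$ is admissible.*
2. *For $g=0$, put $D=n-3-\delta$. Then $Z_0(\mathbf m)$ is nonempty if and only if $\mathbf m$ is admissible and*
$$u(I)\ge jp\quad\text{for every } j\ge1\text{ and every } I\subset[n]\text{ with }|I|=D+2j. \tag{G}$$

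Condition (G) is stronger than $\delta\ge0$, and the inequalities with $j>1$ matter. For $p=5$ and $\mathbf m=(12,-2,\dots,-2)$ with seven poles, we have $\delta=1$. The inequalities with $j=1$ hold, but the one with $j=2$ fails.

Part 1 contains Hoshi's theorem and allows the multiplicities of $\operatorname{div}(df)$ to be prescribed. With Zapponi's criterion it also gives the converse of his necessary condition.

**Corollary.** *Let $g\ge1$. There is a finite étale cover of $\mathbb A^1_k$ of genus $g$ with a single point at infinity if and only if $p\nmid 2g-1$.*

Let $X$ be a stable $n$-pointed curve. A *twisted exact differential of type $\mathbf m$* on $X$ is a collection of nonzero exact forms $\eta_v$ on the normalized components $X_v$ with the following properties.

* The order at $q_i$ is $m_i$, and there are no zeros or poles away from the markings and nodes.
* At each node $e$, the orders on the two branches are $\kappa_e-1$ and $-\kappa_e-1$ for some $\kappa_e>0$.
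* Orient $e$ from the first branch to the second. The resulting orientation of the dual graph has no directed cycle, and in particular no loop.

**Theorem B (closure).** *A stable curve lies in the closure of $Z_g(\mathbf m)$ in $\overline{\mathcal M}_{g,n}$ if and only if it carries a twisted exact differential of type $\mathbf m$.*

This is a counterpart of the theorem of Bainbridge–Chen–Gendron–Grushevsky–Möller [BCGGM] over $\mathbb C$. The language of twisted differentials and the plumbing strategy come from their work.

By (1), $\delta=0$ is possible only for $g\le1$. Let $V_u$ be the irreducible representation of $\mathrm{SL}_2(\mathbb C)$ of *dimension* $u$.

**Theorem C (mass formulas).** *Let $\mathbf m$ be admissible with $\delta=0$. In genus zero,*
$$|Z_0(\mathbf m)|=(n-3)!\,\dim\,(V_{u_1}\otimes\dots\otimes V_{u_n})^{\mathrm{SL}_2}. \tag{C0}$$
*In genus one,*
$$|Z_1(\mathbf m)|=\frac{(n-1)!\,u_1\cdots u_n}{48p}\Big(p^2+\sum_{i=1}^n(m_i^2-u_i^2+1)\Big). \tag{C1}$$

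For example, (C1) gives $|Z_1(0)|=(p-1)/24$, and $|Z_1(2,-2)|=(p-3)/8$ for $p\ge5$.

By Pandharipande–Pixton–Zvonkine [PPZ, Theorem 2], the right side of (C0) is $p^{n-3}$ times Witten's genus-zero $p$-spin correlator $\langle r_1,\dots,r_n\rangle$. We do not use their theorem, but our proof of (C0), like theirs, rests on a WDVV relation.

We prove B first, then C, and finally A.

## 2. Preliminaries

Put $R=k[[t]]$ and $R_N=R/t^N$.

In families, exactness means the vanishing of the relative Cartier operator [Ka, §7]. This operator commutes with base change, and on a smooth affine relative curve its kernel consists of the forms $df$.

Suppose the base is a field or $R_N$ and the curve is geometrically connected. Expand a form as $\omega=\sum a_jz^j\,dz/z$ in a formal coordinate along one section. Its Cartier image has expansion $\sum a_{pj}z'^j\,dz'/z'$. Hence
$$\omega\text{ is exact}\iff a_j=0\text{ whenever }p\mid j. \tag{2}$$
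In particular, only admissible types occur.

From Hippold's theorem we need only that the tangent spaces of $Z_g(\mathbf m)$ have dimension $\delta$. Here is a short proof.

A first-order deformation of $(C,q_i,\omega)$ is locally of the form $\omega+\varepsilon\,dh$, with $h$ a section of $\mathcal O(-\sum(m_i+1)q_i)$. The vector field $h/\omega$ vanishes at the markings, and the Lie derivative of $\omega$ along it is $dh$. So all first-order deformations are locally trivial. They are therefore classified by $H^1$ of the sheaf of those $h$ with $dh=0$. This sheaf is
$$\mathcal O_{C^{(p)}}\Big(-\sum\lceil(m_i+1)/p\rceil q_i\Big).$$
It has negative degree, so by Riemann–Roch its $H^1$ has dimension
$$g-1+\sum\lceil(m_i+1)/p\rceil=\delta+1. \tag{3}$$
Forgetting the scale of $\omega$ lowers the dimension by one.

Thus a stratum is empty if $\delta<0$, is finite and reduced if $\delta=0$, and has dimension at most one if $\delta=1$.

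## 3. The boundary

### 3.1. Plumbing and normal coordinates

For $0\ne s\in tR$ put $B_s=R[[x,y]]/(xy-s)$. Modulo $t^N$, the punctured spectrum of $B_s$ has coordinate ring $R_N((x))\times R_N((y))$, via
$$x\mapsto(x,s/y),\qquad y\mapsto(s/x,y).$$
This is also the ring of two punctured formal discs.

By formal gluing [St], we may therefore replace two formal discs with coordinates $x,y$ in a curve over $R_N$ by the neck $xy=s$. This is *plumbing*; see [P] for the algebraic construction. Conversely, given coordinates on a neck, we may replace it by two discs. We call this inverse operation *unplumbing*.

Both operations are compatible as $N$ varies. By Grothendieck's existence theorem, the resulting formal stable curves, and sections of line bundles on them, are algebraic over $R$.

**Lemma 1.**

(a) *If an exact form over $k$ has order $a-1$ at a point, then it equals $z^a\,dz/z$ in some formal coordinate $z$.*

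(b) *Let $\omega=x^\kappa\phi\,dx/x$ with $\kappa\ge0$ and $\phi\in B_s^\times$. Suppose that for every $N$ its expansion in $R_N((x))\,dx/x$ has no terms $x^j\,dx/x$ with $p\mid j$. Then $p\nmid\kappa$. Moreover, there is a unit $w$ such that in the coordinates $\tilde x=xw$, $\tilde y=y/w$ we have*
$$\omega=\tilde x^\kappa\,d\tilde x/\tilde x=-s^\kappa\,\tilde y^{-\kappa}\,d\tilde y/\tilde y .$$

*Proof.* For (b), write $\phi=\sum_{j\in\mathbb Z}a_jz_j$ with $a_j\in R$, where $z_j=x^j$ and $z_{-j}=y^j$ for $j\ge0$. Since $R$ is a domain, the hypothesis gives $a_j=0$ whenever $p\mid\kappa+j$. As $a_0$ is a unit, $p\nmid\kappa$. By Hensel's lemma there is a unit $w$ with
$$w^\kappa=\sum_{p\nmid\kappa+j}\frac{\kappa}{\kappa+j}\,a_jz_j .$$
Since $dz_j=jz_j\,dx/x$, we get $d((xw)^\kappa)=\kappa\omega$. Part (a) follows from (2) by the same computation. ∎

We call such coordinates *normal*.

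### 3.2. Proof of Theorem B

**Necessity.** A point $X$ of the closure is the special fibre of a stable curve $\mathcal X/R$ whose generic fibre is smooth and carries an exact form $\omega$ of type $\mathbf m$. Let $h_v$ be the order of $\omega$ along the component $X_v$.

Along $X_v$, away from the nodes, $t^{-h_v}\omega$ generates $\omega_{\mathcal X/R}(-\sum m_iq_i)$. Its Cartier image vanishes there, because it vanishes on the generic fibre. So $t^{-h_v}\omega$ is exact there modulo every $t^N$. Let $\eta_v$ be its reduction modulo $t$.

At a node $e$ the completed local ring is $B_s$ with $s=t^{\ell_e}$. We call $\ell_e$ the *thickness* of the node. The function $\omega/(dx/x)$ is a unit of $B_s[1/t]$. By the standard description of units on an annulus, it equals $t^hx^\kappa\phi$ with $\phi\in B_s^\times$. Exchanging $x$ and $y$ if necessary, we may assume $\kappa\ge0$.

Let $v^+$ and $v^-$ index the components with coordinates $x$ and $y$. Then $h=h_{v^+}$. Expanding a primitive of $t^{-h}\omega$ in $R_N((x))$ shows that Lemma 1(b) applies. Hence $\kappa_e:=\kappa$ is positive, the orders on the two branches are $\kappa_e-1$ and $-\kappa_e-1$, and
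$$h_{v^-}-h_{v^+}=\kappa_e\ell_e>0. \tag{4}$$
This inequality excludes directed cycles. So $\eta=(\eta_v)$ is a twisted exact differential. We call it the *limit* of the family, and regard it up to rescaling of each $\eta_v$.

**Sufficiency.** Let $\eta$ be a twisted exact differential on $X$. Since there are no directed cycles, we can choose integers $h_v\ge0$, divisible by all $\kappa_e$, that increase strictly along edges. Define $\ell_e$ by (4). By Lemma 1(a), choose coordinates at each node with
$$\eta_{v^+}=x_e^{\kappa_e}\,dx_e/x_e,\qquad \eta_{v^-}=-y_e^{-\kappa_e}\,dy_e/y_e. \tag{5}$$

Plumb the constant curves $X_v\times\operatorname{Spec}R$ by $x_ey_e=t^{\ell_e}$. The forms $t^{h_v}\eta_v$ and $t^{h_{v^+}}x_e^{\kappa_e}dx_e/x_e$ agree on the overlaps. They define a nonzero section of $\omega_{\mathcal X/R}(-\sum m_iq_i)$.

On the smooth generic fibre this bundle has degree zero, so the section is a form with divisor $\sum m_iq_i$. Its expansion at $q_1$ is a constant multiple of that of some $\eta_v$, so it is exact by (2). ∎

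### 3.3. Branches of one-dimensional strata

Given a twisted exact differential, each $X_v$ with its special points lies in a stratum of some dimension $\delta_v\ge0$. Since $\lceil\kappa/p\rceil+\lceil-\kappa/p\rceil=1$ for $p\nmid\kappa$, formula (3) gives
$$\delta+1=\sum_v(\delta_v+1). \tag{6}$$

Now let $\delta=1$, and let $\overline Z$ be the closure of the stratum. A singular curve $X\in\overline Z$ has at least two components, because its dual graph has no loops. By (6) it has exactly two, $X_+$ and $X_-$, and both lie in zero-dimensional strata. We label them so that all edges go from $X_+$ to $X_-$.

**Proposition 2.** *Let $\delta=1$, and let $\eta$ be a twisted exact differential on a singular curve $X$. Suppose $X$ has one node, or two nodes with $\gcd(\kappa_1,\kappa_2)=1$. Then, in the universal deformation space of $X$, exactly one branch of $\overline Z$ has limit $\eta$. On its normalization the thicknesses are $\ell_1=1$ in the first case and $(\ell_1,\ell_2)=(\kappa_2,\kappa_1)$ in the second.*

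*Proof.* Fix coordinates as in (5). Plumbing the constant curves by $x_ey_e=s_e$ embeds $\operatorname{Spf}k[[(s_e)_e]]$ in the deformation space, since the $s_e$ are the smoothing parameters of the nodes. With one node, let $W$ be the image. With two nodes, let $W$ be the image of $\{s_1^{\kappa_1}=s_2^{\kappa_2}\}$.

The curve $W$ is irreducible, with normalization $s_1=t$, respectively $(s_1,s_2)=(t^{\kappa_2},t^{\kappa_1})$. By §3.2 it is a branch of $\overline Z$ with limit $\eta$. It remains to show that every deformation $\mathcal X/R$ of $X$ with generic fibre in the stratum and limit $\eta$ factors through $W$.

Choose normal coordinates $\tilde x_e,\tilde y_e$ at the nodes of $\mathcal X$, with $\tilde x_e\tilde y_e=t^{\ell_e}$, and unplumb. We obtain smooth pointed curves $\mathcal X_\pm$ on which $t^{-h_\pm}\omega$ extends to an exact form $\tilde\eta_\pm$ of the same type as $\eta_\pm$. The two strata are finite and reduced. So the deformations $\mathcal X_\pm$ are uniquely trivial, and $\tilde\eta_\pm=a_\pm\eta_\pm$ with $a_\pm\in R^\times$.

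At each node, dropping the index $e$, write
$$\rho x=\tilde x(1+\alpha),\qquad \sigma y=\tilde y(1+\beta),$$
where $\rho,\sigma\in R^\times$, $\alpha\in\tilde xR[[\tilde x]]$ and $\beta\in\tilde yR[[\tilde y]]$. Comparing leading coefficients of the forms gives $\rho^\kappa=a_+$ and $\sigma^{-\kappa}=a_-$. Comparing the forms themselves then gives
$$d\big(\tilde x^\kappa((1+\alpha)^\kappa-1)\big)=0,\qquad d\big(\tilde y^{-\kappa}((1+\beta)^{-\kappa}-1)\big)=0. \tag{7}$$

*Claim: for each $N$, the normal coordinates can be chosen so that $\alpha\equiv\beta\equiv0\pmod{t^N}$ at every node.*

This is vacuous for $N=0$. Assume it for $N$. At each node, let $w$ be the unit of the neck ring that is congruent to $1$ modulo the maximal ideal and satisfies
$$w^\kappa=(1+\alpha)^\kappa+(1+\beta)^{-\kappa}-1 .$$
Since $\tilde x^\kappa=t^{\kappa\ell}\tilde y^{-\kappa}$, (7) gives $d((\tilde xw)^\kappa)=d(\tilde x^\kappa)$. So $\tilde xw$ and $\tilde y/w$ are again normal coordinates.

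We have $w\equiv1+\alpha$ modulo $\beta$, and $w\equiv(1+\beta)^{-1}$ modulo $\alpha$. The element $\beta$ maps to zero in $R_{N+1}((\tilde x))$, because it is divisible by $t^N\tilde y$. Likewise $\alpha$ maps to zero in $R_{N+1}((\tilde y))$. So modulo $t^{N+1}$ the new coordinates on the punctured discs are $\rho x$ and $\sigma y$, and the unplumbed curves are unchanged. This proves the claim.

Thus, modulo $t^N$, the curve $\mathcal X$ is the plumbing of the constant curves with parameters $s_e=t^{\ell_e}/(\rho_e\sigma_e)$. By (4),
$$s_e^{\kappa_e}=t^{h_--h_+}a_-/a_+,$$
which is independent of $e$. Hence the family factors through $W$ modulo every $t^N$, and so factors through $W$. ∎

Consider a boundary divisor parametrizing a separating node with a rational side. The orders at the node are determined by $\mathbf m$. Theorem B and Proposition 2 give the following rule.

> **(T)** The degree of such a divisor on $\overline Z$ is the product of the masses of the strata on its two sides, if both are admissible and zero-dimensional. Otherwise it is zero.

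## 4. Genus zero

Multiplication by a $p$-th power preserves exactness. So $Z_0(\mathbf m)$ depends only on $\mathbf u=(u_1,\dots,u_n)$. Call $\mathbf u$ *good* if it satisfies (G).

By (1), $\sum r_i=p(D+1)-2$, so $D\ge0$. For $|I|=D+2j$ this identity gives
$$u(I)+|I|=r(I^c)+2+(2j-1)p. \tag{8}$$
For $j=1$ it reads
$$u(I)-p=r(I^c)-D. \tag{9}$$
So the case $j=1$ of (G) says that any $\delta+1$ of the $r_i$ sum to at least $D$. In particular,
$$\text{if }\delta=0,\text{ then }\mathbf u\text{ is good}\iff r_i\ge n-3\text{ for all }i. \tag{10}$$

A good tuple has $\delta\ge0$. This is clear if $D=0$. If $D>0$, then $\sum r_i>(p-2)(D+1)$ forces $n\ge D+2$, and (9) with $I=[n]$ excludes $n=D+2$.

**Lemma 3.** *If $Z_0(\mathbf m)\neq\emptyset$, then $\mathbf u$ is good.*

*Proof.* Put all markings in $\mathbb A^1$, and let $|I|=D+2j$. The form
$$\omega_I=\prod_{i\in I}(x-q_i)^{-u_i-1}\prod_{i\notin I}(x-q_i)^{r_i}\,dx$$
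is exact and has order $(2j-1)p$ at infinity. So the $j$ exact forms $x^{pa}\omega_I$, for $0\le a<j$, vanish at infinity to order at least $jp$. By partial fractions they have primitives in $H^0(\mathcal O(\sum_{i\in I}u_iq_i))$.

Together with $1$, these primitives span a space of dimension $j+1$. In the coordinate $z=1/x$, every function in this space has an expansion
$$c_0+c_1z^p+\dots+c_{j-1}z^{(j-1)p}+O(z^{jp}).$$
Some nonzero function in the space therefore vanishes to order at least $jp$. It has at most $u(I)$ poles, so $u(I)\ge jp$. ∎

### Proof of (C0)

For nonnegative integers $\mathbf w=(w_1,\dots,w_n)$ with $\sum(w_i+1)=2p+2$, let $N(\mathbf w)$ be the number of points of the stratum with $u$-values $\mathbf w$. Put $N(\mathbf w)=0$ if some $w_i\notin[1,p-1]$. Let $G(\mathbf w)$ be the right side of (C0), with $V_0=0$.

The highest weights $w_i-1$ sum to $2(p+1-n)$. By the Clebsch–Gordan rule, $G(\mathbf w)>0$ exactly when
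$$1\le w_i\le p+2-n\quad\text{for all }i. \tag{11}$$
By (10), this says that $\mathbf w$ is good. So by Lemma 3, $N=G=0$ outside the range (11).

We prove $N=G$ by induction on $n$. For $n=3$ in the range (11), both equal $1$. Indeed $\prod(x-q_i)^{r_i}$ has degree $p-2$, so it has a primitive.

Let $n\ge4$. We may assume $p\ge3$, since otherwise the range (11) is empty. We first show that
$$N(p-2,\,a,\,b,\,p-a-b)=1\qquad\text{for }a,b\ge1,\ a+b\le p-1. \tag{12}$$
We must count the values $c\ne0,1$ for which $(x-c)x^{-a-1}(x-1)^{-b-1}dx$ is exact. Differentiating $x^{-a}(x-1)^{-b}$ gives the solution $c=a/(a+b)$. A second solution would make $x^{-a-1}(x-1)^{-b-1}dx$ exact. But that form has residue $\pm\binom{a+b}{a}\ne0$ at $0$. This proves (12).

Now let $\mathbf w$ satisfy (11). Put $\mathbf u=\mathbf w+\epsilon_1$, where $\epsilon_i$ denotes the $i$-th basis vector. Add a marking $q_0$ with $u_0=p-2$, so that $r_0=1$. By (1) the resulting stratum has $\delta=1$.

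For a set $S$ of markings containing $0$, let $\Delta_S\subset\overline{\mathcal M}_{0,n+1}$ be the corresponding boundary divisor. Rule (T) gives its degree on $\overline Z$.

* For $S=\{0,i\}$, the degree is $N(\mathbf u-\epsilon_i)$.
* For $S=\{0,i,l\}$, the degree is $N(\mathbf u^{il})$, where $\mathbf u^{il}$ is obtained by replacing $u_i,u_l$ with the single entry $u_i+u_l$. Indeed, by (1) the other side is admissible and zero-dimensional exactly when $u_i+u_l\le p-1$. In that case (12) applies to the side containing $q_0$.
* For $|S|\ge4$, the degree is zero by Lemma 3 and (10), since $r_0=1$.

Pull back the linear equivalence $(01|23)\sim(02|13)$ from $\overline{\mathcal M}_{0,4}$. This gives
$$N(\mathbf u-\epsilon_1)-N(\mathbf u-\epsilon_2)=\sum_{l=4}^n\big(N(\mathbf u^{2l})-N(\mathbf u^{1l})\big). \tag{13}$$

We check that $G$ satisfies the same relation. Put $\chi_a=(q^a-q^{-a})/(q-q^{-1})$ for $a\in\mathbb Z$; for $a\ge0$ this is the character of $V_a$. Then
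$$\chi_{a-1}\chi_b-\chi_a\chi_{b-1}=\chi_{a-b},\qquad \chi_a\chi_{b+c}-\chi_{a+c}\chi_b=\chi_{a-b}\chi_c .$$
So with $G$ in place of $N$, both sides of (13) equal $(n-3)!$ times the multiplicity of the trivial character in $\chi_{u_1-u_2}\prod_{i\ge3}\chi_{u_i}$.

By induction the right sides of (13) for $N$ and $G$ agree. Therefore
$$(N-G)(\mathbf w)=(N-G)(\mathbf w+\epsilon_1-\epsilon_2).$$
Repeating this step, we eventually leave the range (11), and there $N-G=0$. ∎

In particular, Theorem A(2) holds when $\delta=0$.

## 5. Genus one: proof of (C1)

Here $\sum m_i=0$ and, by (1), $\sum(u_i+1)=p$. For $n=1$, (C1) is the Eichler–Deuring formula. Assume $n\ge2$, so that $p\ge5$.

Consider the genus-one type $(\mu_0,\mu_1,\dots,\mu_n)$ with
$$\mu_0=p,\qquad\mu_1=m_1-p,\qquad\mu_i=m_i\quad(i\ge2).$$
It has $\delta=1$. Let $\overline Z\subset\overline{\mathcal M}_{1,n+1}$ be the closure of its stratum. Below, sums over $i$ and $j$ run from $1$ to $n$.

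### The boundary points

The component of a boundary curve containing $q_0$ lies in a zero-dimensional stratum. It cannot have genus one, by (1), since $u_0+1=p$ and it has another special point. So it is rational. Since $r_0=0$, Lemma 3 and (10) show that it has exactly three special points. There are two possibilities.

**Tails.** The component contains $q_0$, one marking $q_j$, and one node. By (T), the divisor $\Delta_{\{0,j\}}$ has degree
$$M_j=|Z_1(\mu_1,\dots,\mu_j+p,\dots,\mu_n)|$$
on $\overline Z$. Our goal is to compute $M_1$. On the elliptic side the node has order $\mu_j+p$. So (4) gives, for either orientation of the edge,
$$h_{\rm tail}-h_{\rm elliptic}=\mu_j+p+1. \tag{14}$$

**Two nodes.** The component contains $q_0$ and two nodes. The two edges have the same orientation, so the component has type $(p,-\kappa-1,-(p-\kappa)-1)$ for some $1\le\kappa\le p-1$. This stratum is a single point. The other component is rational, with $u$-values $(u_1,\dots,u_n,p-\kappa,\kappa)$. By (C0), the number of choices for it is
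$$\nu_\kappa=(n-1)!\,\dim(V\otimes V_\kappa\otimes V_{p-\kappa})^{\mathrm{SL}_2},\qquad V=V_{u_1}\otimes\dots\otimes V_{u_n}.$$

The integers $\kappa$ and $p-\kappa$ are distinct and coprime. So each pair $(X,\eta)$ has no automorphisms, and it occurs twice as $\kappa$ runs from $1$ to $p-1$. By Proposition 2 it gives one branch. On this branch the two thicknesses sum to $p$, and $h_--h_+=\kappa(p-\kappa)$, with $q_0\in X_-$.

The weights of $V$ are odd and have absolute value at most $p-2n$. The representation $V_\kappa\otimes V_{p-\kappa}$ is the sum of the irreducibles of highest weights $|p-2\kappa|,|p-2\kappa|+2,\dots,p-2$. Hence $\nu_\kappa/(n-1)!$ is the multiplicity of the weight $p-2\kappa$ in $V$.

The weights of $V_u$ have mean $0$ and mean square $(u^2-1)/3$. Therefore
$$A:=\sum_\kappa\nu_\kappa=(n-1)!\prod_i u_i,\qquad\sum_\kappa\nu_\kappa(p-2\kappa)^2=\frac A3\sum_i(u_i^2-1).$$
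Let $\Delta_{\rm irr}$ be the divisor of curves with a nonseparating node. We obtain
$$\lambda:=\frac1{12}\deg_{\overline Z}\Delta_{\rm irr}=\frac{pA}{24},\qquad H:=\frac12\sum_\kappa\nu_\kappa\,\kappa(p-\kappa)=\frac\lambda p\Big(3p^2-\sum_i(u_i^2-1)\Big). \tag{15}$$

### The relations

Let $\mathbb L_i$ be the cotangent line bundle at $q_i$, and let $\psi_i$ be its degree on $\overline Z$. Pulling back the discriminant relation from $\overline{\mathcal M}_{1,1}$ gives the standard formula
$$c_1(\mathbb L_i)=\tfrac1{12}\Delta_{\rm irr}+\sum_{S\ni i}\Delta_S,$$
where $\Delta_S$ parametrizes curves with a rational tail marked by $S$. Thus
$$\psi_0=\lambda+\sum_jM_j,\qquad\psi_i=\lambda+M_i\quad(i\ge1). \tag{16}$$

Next we compare leading coefficients of the differential, as is done in characteristic zero (compare [S]). The ratio of the leading coefficients at $q_0$ and $q_i$ is a nowhere vanishing section of $\mathbb L_0^{p+1}\otimes\mathbb L_i^{-\mu_i-1}$ on the open stratum. On a boundary branch its order is $h_{v(0)}-h_{v(i)}$, where $v(i)$ indexes the component containing $q_i$. By (14) and the definition of $H$,
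$$(p+1)\psi_0-(\mu_i+1)\psi_i=H+\sum_{j\ne i}(\mu_j+p+1)M_j .$$

Put $\Sigma=\sum_j\mu_jM_j$. Substituting (16) gives
$$pM_i=H+\Sigma+(\mu_i-p)\lambda. \tag{17}$$
Multiply by $\mu_i$ and sum over $i$. Since $\sum_i\mu_i=-p$, we get
$$2p\Sigma=-pH+\Big(p^2+\sum_i\mu_i^2\Big)\lambda .$$
Insert this into (17) with $i=1$, and use $\sum m_i^2=\sum\mu_i^2+2p\mu_1+p^2$. Together with (15), this gives
$$2p^2M_1=pH+\Big(\sum_im_i^2-2p^2\Big)\lambda=\lambda\Big(p^2+\sum_i(m_i^2-u_i^2+1)\Big).$$
Since $\lambda=pA/24$, this is (C1). ∎

The right side of (C1) is positive, because $\sum u_i^2\le(\sum u_i)^2<p^2$. So every admissible genus-one stratum with $\delta=0$ is nonempty.

## 6. Proof of Theorem A

Necessity follows from (2) and Lemma 3. For sufficiency we reduce to the case $\delta=0$ by merging markings.

### 6.1. Merging

Let $\mathbf m$ be admissible and $S\subset[n]$. Put $c=|S|$ and $\xi=u(S)-p$. Call $S$ *mergeable* if
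$$0\le\xi\le p-c\qquad\text{and}\qquad r_i\ge c-2\ \text{ for all }i\in S.$$
This forces $c\ge2$. Let $\mathbf m/S$ be the type obtained by replacing the entries indexed by $S$ with their sum. It is admissible, and its new entry, indexed by $*$, has
$$u_*=\xi+c-1,\qquad r_*=p-\xi-c .$$
By (1), merging lowers $\delta$ by one.

**Lemma 4.** *If $S$ is mergeable and $Z_g(\mathbf m/S)\ne\emptyset$, then $Z_g(\mathbf m)\neq\emptyset$.*

*Proof.* Consider the genus-zero type with entries $m_i$ for $i\in S$ and one further entry $-2-\sum_{i\in S}m_i$. The last entry has $u$-value $p-u_*$ and residue $u_*-1\ge c-2$. By (1) this type has $\delta=0$, and by (10) it is good. So its stratum is nonempty by §4. Attach such a rational curve at the point $*$ of a curve in $Z_g(\mathbf m/S)$, and apply Theorem B. ∎

### 6.2. Positive genus

Let $g=1$. By (1), $\delta\ge0$. We use induction on $\delta$; the case $\delta=0$ was settled in §5.

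If $\delta\ge1$, then $u([n])\ge\frac12\sum(u_i+1)\ge p$. Choose $S$ minimal under inclusion with $u(S)\ge p$, and let $i\in S$. Deleting another element of $S$ shows that $u_i+c-2\le p-1$, that is, $r_i\ge c-2$. Deleting $i$ shows that $\xi\le u_i-1\le p-c$. So $S$ is mergeable, and Lemma 4 completes the induction.

For $g\ge2$, take a curve in $Z_1(\mathbf m,-2,\dots,-2)$, with $g-1$ additional double poles. This type is admissible for every $p$, so such a curve exists. At each additional pole attach a supersingular elliptic curve with its exact holomorphic form. By Theorem B, $Z_g(\mathbf m)\neq\emptyset$. This proves part 1.

### 6.3. Genus zero

By Lemma 4 and induction on $\delta$, part 2 follows from the next lemma.

**Lemma 5.** *A good genus-zero tuple with $\delta\ge1$ has a mergeable subset whose merged tuple is good and has at least three entries.*

*Proof.* Order the entries so that $u_1\le\dots\le u_n$. Then $r_n$ is the smallest residue. Put
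$$S_c=\{1,\dots,c-1\}\cup\{n\},$$
and let $c_0$ be the least $c$ with $u(S_c)\ge p$. By (G), $2\le c_0\le D+2$. Minimality gives $u_1+\dots+u_{c_0-2}\le r_n$. So for $S_{c_0}$ we have
$$c_0-2\le r_n,\qquad\xi\le u_{c_0-1}-1. \tag{18}$$
Thus $\xi+c_0\le u_n+r_n+1=p$, and $S_{c_0}$ is mergeable.

Merging any $c\le D+2$ entries leaves at least three, since $n\ge D+4$. It changes $D$ to $D'=D-c+2$.

**Case 1: $u_{c_0-1}=1$.** Merge $S=S_{c_0}$. Then $u(S)=p$ and $u_*=u(S\setminus\{n\})$. Let $I'$ be a set of $D'+2j$ entries of the merged tuple.

* If $*\in I'$, replace $*$ by $S\setminus\{n\}$. This gives $D+2j$ original entries with the same sum.
* If $*\notin I'$, then $I'\cup S$ has $D+2j+2$ entries and sum $u(I')+p$.

In both cases (G) gives $u(I')\ge jp$.

**From now on assume $u_{c_0-1}\ge2$.** After merging a mergeable $S_c$ with $c_0\le c\le D+2$, at most one entry equals $1$. The inequalities (G) with $j\ge2$ then hold automatically. Indeed, if $u(I)<jp$, then (8) gives $|I|\ge(j-1)p+3$. Hence $u(I)\ge2|I|-1>jp$, a contradiction.

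Put $\rho=r_{D+3}+\dots+r_{n-1}$, a sum of $\delta$ terms. By (9), the merged tuple is good if and only if
$$\text{(a)}\quad\rho\ge D'\qquad\text{and}\qquad\text{(b)}\quad\rho-r_{D+3}+r_*\ge D'.$$
Put $c_1=D+2-\rho$. Condition (a) says that $c\ge c_1$.

**Case 2: $c_1\ge c_0$.** Take $c=c_1$. Goodness gives $\rho+r_n\ge D$, so $c-2\le r_n$. By (9),
$$u_1+\dots+u_{D+2}=p+\rho+r_n-D .$$
Delete the $\rho+1$ positive terms $u_c,\dots,u_{D+2}$ and add $u_n$. This gives $u(S_c)\le2p-D-2$, so $p-\xi-c\ge\rho$. Therefore $S_c$ is mergeable and $r_*\ge\rho\ge r_{D+3}$. Condition (a) holds with equality, and (b) follows.

**Case 3: $c_1<c_0$.** Take $c=c_0$, so that (a) holds. If (b) holds we are done, so suppose it fails.

The set $K=\{c,\dots,D+3\}$ has $D'+2\ge2$ elements. By (9) for the merged tuple, the failure of (b) means that $u(K)\le p-1$. It also gives
$$|K|\ge p-\xi-c+3+(\delta-1)r_n. \tag{19}$$
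By (18), $u_i\ge\xi+1$ for all $i\ge c-1$. If $\delta\ge2$, then (18) and (19) give $|K|\ge p-\xi+1$. Then $u(K)\ge|K|+\xi>p$, a contradiction.

Hence $\delta=1$. So $n=D+4$, the set $K$ is the complement of $S_c$, and (19) gives $n\ge p-\xi+3$. By (1) and the case $j=2$ of (G),
$$p+\xi+u(K)=u([n])=3p+2-n\ge2p .$$
Thus $\xi\ge1$ and $n\le p+2$.

We have $\sum(u_i-1)=3p+2-2n$, and the four distinct indices $c-1,c,c+1,n$ each contribute at least $\xi$ to this sum. So the number of entries equal to $1$ is at least
$$n-\big(3p+2-2n-4(\xi-1)\big)\ge\xi+3 .$$
All of them lie in $S_c$. Remove $\xi$ of them from $S_c$. The remaining set $S'$ has $u(S')=p$, and it is mergeable.

Let $T$ be the complement of $S'$, so that $|T|=|K|+\xi$. Merging $S'$ gives a tuple with $\delta=0$ and $|T|+1$ entries. By (10), it remains to check that all its residues are at least $|T|-2$.

For the new entry, $r_*=p-|S'|\ge|T|-2$, because $n\le p+2$. For $i\in K$,
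$$p-1\ge u(K)\ge u_i+(\xi+1)+(|K|-2)=u_i+|T|-1,$$
so $r_i\ge|T|-1$. The remaining entries of $T$ equal $1$, so their residues are at least as large. Hence the merged tuple is good. ∎

This completes the proof of Theorem A.

## References

[BCGGM] M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky, M. Möller, *Compactification of strata of Abelian differentials*, Duke Math. J. 167 (2018).

[Hi] M. Hippold, *The moduli space of twisted exact differential forms on curves in positive characteristic*, arXiv:2606.19241.

[Ho] Y. Hoshi, *A note on the existence of Tango curves*, Kodai Math. J. 44 (2021), 77–80.

[Ka] N. Katz, *Nilpotent connections and the monodromy theorem*, Publ. Math. IHÉS 39 (1970).

[KM] N. Katz, B. Mazur, *Arithmetic Moduli of Elliptic Curves*, Princeton University Press, 1985.

[P] A. Polishchuk, *Extended clutching construction for the moduli of stable curves*, arXiv:2110.04682.

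[PPZ] R. Pandharipande, A. Pixton, D. Zvonkine, *Tautological relations via $r$-spin structures*, arXiv:1607.00978.

[S] A. Sauvaget, *Cohomology classes of strata of differentials*, Geom. Topol. 23 (2019).

[St] The Stacks Project, *More on Algebra*, section "Formal glueing of module categories".

[W] Y. Wakabayashi, *Moduli of Tango structures and dormant Miura opers*, arXiv:1709.04241.

[Z] L. Zapponi, *On the 1-pointed curves arising as étale covers of the affine line in positive characteristic*, arXiv:math/0309386.
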